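\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\te}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[A determinant for Dirac resonances]{A short proof of the resonance
representation of the spectral shift function for the semi-classical Dirac
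operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=H_0+V$ be a semi-classical Dirac operator on $\R^3$, with a matrix
potential that is analytic in a sector near infinity and is $O(\jx^{-\de})$,
$\de>3$. Khochman proved that the derivative of the spectral shift function is
locally the sum of the harmonic measures of the resonances and of an analytic
term of size $O(h^{-3})$. We give a short self-contained proof of this theorem.
It rests on one Fredholm determinant, which compares the distorted operator with
the globally dilated free operator and does not depend on the distortion. No
pseudo-differential calculus and no auxiliary finite rank perturbation are
needed. We also recover the bound $O(h^{-3})$ on the number of resonances and
the extension of the formula to two long-range potentials.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Dirac operator - Resonances - Spectral shift function -
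Fredholm determinant.

\noindent{\it Mathematics classification:} 35B34 - 35P25 - 47B10 - 81Q20.

\section{Introduction}

Resonances can be defined as eigenvalues of a complex deformation of the
Hamiltonian. The deformation is a dilation in the work of Aguilar-Combes
\cite{AC}, and a distortion acting only far from the origin in that of Hunziker
\cite{Hu}. These two methods were carried over to the Dirac operator by
\v{S}eba \cite{Se} and Khochman \cite{Kh}, respectively. For compactly supported
perturbations, Dumant \cite{Du} has recently identified the resulting
eigenvalues with poles of the continued resolvent.

Formulae that express the derivative of the spectral shift function (SSF)
through the resonances go back to Melrose \cite{Me} and Petkov-Zworski
\cite{PZ}, for compactly supported perturbations of the Laplacian. Perturbations
that are analytic at infinity were treated by Bruneau-Petkov \cite{BP} and
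Dimassi-Petkov \cite{DP}, who built on Sj\"ostrand's local trace formula
\cite{Sj1}, \cite{Sj2}. Relying also on \cite{Sj2}, Bouclet-Bruneau \cite{BB}
recast the formula as a factorization of a zeta-regularized relative
determinant.

The SSF of the Dirac operator was studied by Bruneau-Robert \cite{BR} and Yafaev
\cite{Ya}. Its representation by resonances is the main theorem of \cite{Kh},
where it leads to a local trace formula, to Weyl asymptotics and to a
Breit-Wigner approximation. The only proof that we know is the original one,
which follows \cite{Sj2} and \cite{DP}. One diagonalizes the symbol of the
distorted operator $H_\te$ and uses the $h$-pseudo-differential calculus to
build a perturbation of $H_\te$, of rank $O(h^{-3})$, whose resolvent is
uniformly bounded. The same is done for the distorted free operator. A further
parametrix bounds the two associated determinants from below. Finally, a
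regularized trace of the resolvents is compared with the logarithmic derivatives
of these determinants, and the error terms are estimated.

Our aim is to show that all these steps can be omitted. We compare $H_\te$ with
the \emph{globally} dilated free operator $P_\te$. This is a Fourier multiplier,
so the norm of its resolvent does not depend on $h$. The difference
$H_\te-P_\te$ is of first order, but this does no harm once we pass to the
resolvents at a fixed point $z_0$ far out on the imaginary axis. With
$E(u)=(1-u)e^{u+u^2/2+u^3/3}$, we set
\[
F(z)=\det\Big[E\big((z-z_0)(H_\te-z_0)^{-1}\big)\,
E\big((z-z_0)(P_\te-z_0)^{-1}\big)^{-1}\Big].
\]
The zeros of $F$ are the resonances, $|F|\le e^{Ch^{-3}}$, and the only lower
bound needed is $F(z_0)=1$. Moreover the Taylor series of $F$ at $z_0$ is
independent of $\te$. Hence $F'/F$ is \emph{equal} to the regularized trace
whose jump across $\R$ gives the derivative of the SSF, and there is no error
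term. The estimates at $z_0$ are proved in Section \ref{secdist}, and $F$ is
studied in Section \ref{secdet}. A lemma on subharmonic functions then gives the
bound on the number of resonances (see Section \ref{secbound}) and the
representation formula (see Section \ref{secrep}).

Several ingredients are borrowed. The factor $E$ is the one that defines the
classical regularized determinants \cite[Chapter 9]{Si}. Determinants built from
two resolvents at a fixed point, and normalized there, were used to count
eigenvalues by Demuth-Hansmann-Katriel \cite{DHK}. The idea of continuing a
relative determinant is that of \cite{BB}. Lemma \ref{lemell} is an instance of
ellipticity with a parameter \cite{Ag}; a related elementary estimate is in
\cite{Du}. Lemma \ref{lemtr} adapts an argument of \cite{Ya}, and Lemma
\ref{lemjump} follows \cite{DP} and \cite{Kh}. What we have not found in the
literature is the determinant $F$ of the pair $(H_\te,P_\te)$ and the use of its
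invariance. No result of \cite{Kh} is used. We quote only textbook facts on
Schatten classes and Fredholm determinants, and the Helffer-Sj\"ostrand formula.

\section{Statement of the results}\label{secres}

Let $m,c,h_0>0$ and $0<h\le h_0$. On $\HH=L^2(\R^3;\C^4)$ we consider the
self-adjoint operators
\[
H_0=c\,\al\cdot hD_x+\be mc^2,\qquad H=H_0+V,\qquad D_x=-i\nabla,
\]
with domain $H^1(\R^3;\C^4)$. The Hermitian $4\times4$ matrices
$\al_1,\al_2,\al_3,\be$ anticommute and have square $I$. We write
$\jx=(1+|x|^2)^{1/2}$, fix $0<\epsilon<1$ and $R_0>0$, and make the following
assumption.

\medskip\noindent
$\mathbf{(A_V)}$: {\it $V$ is a bounded measurable Hermitian matrix function on
$\R^3$. Its restriction to $|x|>R_0$ continues analytically to
\[
C_{\epsilon,0}=\{x\in\C^3;\ |\im x|\le\epsilon|\re x|,\ |\re x|>R_0\},
\]
and $\|V(x)\|=O(\jx^{-\de})$ on this set for some $\de>0$.}

\medskip
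Put $r_\epsilon=\epsilon(1+\epsilon^2)^{-1/2}<1/\sqrt2$ and
$D_\epsilon=\{\te\in\C;\ |\te|\le r_\epsilon\}$. The distortions are the maps
$\phi_\te(x)=x+\te G(x)$, $\te\in D_\epsilon$, where the field $G$, with
Jacobian matrix $G'$, satisfies:

\medskip\noindent
$\mathbf{(A_G)}$: {\it $G\in C^\infty(\R^3;\R^3)$ vanishes for $|x|\le R_0$ and
equals $x$ for large $|x|$. Moreover $r_\epsilon\sup\|G'\|<1$, and
$\phi_\te(x)\in C_{\epsilon,0}$ for $|x|>R_0$ and $\te\in D_\epsilon$.}

\medskip\noindent
An example is $G(x)=\chi(|x|)x$, where $0\le\chi\le1$, $\chi=0$ on $[0,4R_0]$,
$\chi=1$ near infinity and $|t\chi'(t)|\le1/3$.

Let $J_\te=\det(I+\te G')$ and $a_\te=(I+\te\,{}^tG')^{-1}$. For real $\te$ the
map $\phi_\te$ is a diffeomorphism of $\R^3$, the operator
$U_\te u=J_\te^{1/2}\,u\circ\phi_\te$ is unitary, and $U_\te HU_\te^{-1}$ equals
\begin{equation}\label{eqHte}
H_\te=c\,\al\cdot a_\te(x)\Big(hD_x+\frac{ih}2\,\frac{\nabla J_\te}{J_\te}\Big)
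+\be mc^2+V(\phi_\te(x)).
\end{equation}
This formula defines $H_\te$ on $H^1(\R^3;\C^4)$ for all $\te\in D_\epsilon$.
Set
\[
\Gamma_\te=\big\{z\in\C;\ (1+\te)^2(z^2-m^2c^4)\in[0,+\infty)\big\},\qquad
\Sigma_\pm=\{z\in\C;\ \pm\re z>-mc^2,\ \pm\im z>0\}.
\]
From now on we fix $\te_0\in D_\epsilon$ with $\im\te_0\ge0$. Since
$0\le\arg(1+\te_0)<\pi/4$, the set $\Gamma_{\te_0}$ consists of a simple arc
from $mc^2$ to infinity in $\{\re z\ge mc^2,\ \im z\le0\}$ and of its image
under $z\mapsto-z$. Thus $\C\setminus\Gamma_{\te_0}$ is connected and contains
$\Sigma_+$ and $\Sigma_-$.

\begin{defi}
The set $\Res(H)$ of resonances is the part of the spectrum of $H_{\te_0}$ that
lies outside $\Gamma_{\te_0}$. Each resonance is repeated according to its
algebraic multiplicity, that is, the rank of its Riesz projection.
\end{defi}

The proofs will show that these points are isolated eigenvalues of finite
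multiplicity and that they do not depend on $G$. We study them in sets of the
following kind.

\medskip\noindent
$\mathbf{(A_\Om^\pm)}$: {\it $\Om$ is a bounded open subset of
$\{\pm\re z>mc^2\}$ and $\overline\Om\cap\Gamma_{\te_0}=\emptyset$.}

\begin{thm}[Upper bound]\label{thmbound}
Under $\mathbf{(A_V)}$ with $\de>0$ and $\mathbf{(A_\Om^\pm)}$, we have
\[
\#(\Res(H)\cap\Om)\le C(\Om)h^{-3}.
\]
\end{thm}

For $\de>3$, the derivative of the SSF is the distribution given by
\[
\langle\xi'(\cdot,h),f\rangle=\tr\big(f(H)-f(H_0)\big),\qquad
f\in C_0^\infty(\R).
\]
The main result is the following theorem, which is \cite[Theorem 2]{Kh}.

\begin{thm}[Representation formula]\label{thmrep}
Assume $\mathbf{(A_V)}$ with $\de>3$ and $\mathbf{(A_\Om^\pm)}$. There is a
function $g(\cdot,h)$, holomorphic in $\Om$, such that for every open set
$W\Subset\Om$
\begin{equation}\label{eqg}
|g(z,h)|\le C(W)h^{-3},\qquad z\in W,\quad 0<h\le h_0,
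\end{equation}
and, in the sense of distributions on $I=W\cap\R$,
\begin{equation}\label{eqrep}
\xi'(\la,h)=\frac1\pi\im r(\la,h)
+\sum_{\substack{w\in\Res(H)\cap\Om\\ \im w\ne0}}\frac{|\im w|}{\pi|\la-w|^2}
+\sum_{w\in\Res(H)\cap I}\de_w(\la).
\end{equation}
Here $r(z,h)=g(z,h)-\overline{g(\bar z,h)}$ and $\de_w$ is the unit mass at $w$.
All resonances in $\Om$ satisfy $|\im w|=\mp\im w$.
\end{thm}

\begin{rem}
In \cite{Kh} it is also assumed that $V$ is smooth, and there are topological
conditions on $\Om$ and $W$. We do not need them. Two conventions deserve a
comment. First, the definition in \cite{Kh} mentions geometric multiplicity, but
the proof there counts zeros of a determinant, and hence algebraic multiplicity,
as we do. Second, the numerator in \eqref{eqrep} is written $-\im w$ in
\cite{Kh}. This agrees with ours under $\mathbf{(A_\Om^+)}$. Under
$\mathbf{(A_\Om^-)}$ the eigenvalues of $H_{\te_0}$ in $\Om$ satisfy
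$\im w\ge0$, and that formula has to be read with $\bar w$ in place of $w$.
\end{rem}

The version of Theorem \ref{thmrep} for two long-range potentials is Theorem
\ref{thmpair} below.

\section{Estimates for the distorted operators}\label{secdist}

Taking $V=0$ and $G(x)=x$ everywhere in \eqref{eqHte} gives the dilated free
operator
\[
P_\te=(1+\te)^{-1}c\,\al\cdot hD_x+\be mc^2=:p_\te(hD_x).
\]
The square $p_\te(\xi)^2$ is the scalar $(1+\te)^{-2}c^2|\xi|^2+m^2c^4$, and
$(p_\te-z)^{-1}=(p_\te+z)/(p_\te^2-z^2)$. By the Fourier transform,
\begin{equation}\label{eqfree}
\|(P_\te-z)^{-1}\|\ \text{ is independent of $h$ and locally bounded in }
z\in\C\setminus\Gamma_\te .
\end{equation}

Both $H_\te$ and $P_\te$ are \emph{of Dirac type}. By this we mean of the form
\[
X=c\,\al\cdot a_\te(x)hD_x+b(x),\qquad\te\in D_\epsilon,
\]
with domain $H^1(\R^3;\C^4)$, where $G$ satisfies $\mathbf{(A_G)}$ or
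$G(x)\equiv x$, and where the matrix $b$, which may depend on $\te$ and $h$, is
uniformly bounded. Fix $\rho>3$. A pair $(X,Y)$ of such operators is
\emph{short-range} if
\[
X-Y=\sum_{j=1}^3q_j(x)hD_{x_j}+q_0(x),\qquad
q_j=O(\jx^{-\rho})\ \text{ uniformly in $\te$ and $h$}.
\]
When $\de>3$ we take $\rho=\de$, and then $(H_\te,P_\te)$ is short-range. Let
$\HH_s$ and $\HH^1_s$ be the spaces with norms $\|\jx^su\|$ and
$\|\langle hD_x\rangle\jx^su\|$.

\begin{lem}\label{lemell}
Let $X$ be of Dirac type. Let $z_0=\pm iT$, where $T$ is large enough in terms
of $G$, $\rho$, $h_0$ and the bound on $b$. Then $X-z_0:\HH_s^1\to\HH_s$ is
invertible for $|s|\le\rho$, and its inverse is bounded uniformly in $\te$ and
$h$.
\end{lem}

\begin{proof}
Conjugation by $\jx^s$ only adds a uniformly bounded term to $b$, so we may take
$s=0$.

We first freeze the coefficients at a point $y$. Let $(\xi,\tau)\in\R^3\times\R$
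and write $\eta=a_\te(y)\xi=\eta_1+i\eta_2$ with $\eta_1,\eta_2$ real. Then
\[
(c\,\al\cdot\eta-i\tau)(c\,\al\cdot\eta+i\tau)=c^2\,\eta\cdot\eta+\tau^2 .
\]
Suppose that this scalar vanishes. Then $\eta_1\perp\eta_2$ and
$|\eta_1|\le|\eta_2|$. The imaginary part of the identity
$\xi=\eta+\te\,{}^tG'(y)\eta$ therefore gives
\[
|\eta_2|=\big|{}^tG'(y)\big((\im\te)\eta_1+(\re\te)\eta_2\big)\big|
\le r_\epsilon\|G'(y)\|\,|\eta_2| .
\]
Hence $\eta_2=0$, and so $(\xi,\tau)=0$. The matrices $a_\te(y)$ form a compact
set, so by homogeneity
$\|(c\,\al\cdot\eta-i\tau)^{-1}\|\le C(|\xi|+|\tau|)^{-1}$. Plancherel's formula
yields
\begin{equation}\label{eqfrozen}
\|hD_xv\|+|\tau|\,\|v\|\le C_0\|(c\,\al\cdot a_\te(y)hD_x-i\tau)v\|,
\qquad v\in H^1 .
\end{equation}

Since $a_\te$ is continuous in $(\te,x)$ and constant in $x$ outside a ball,
there are a finite smooth partition of unity $(\chi_j)$ with bounded gradients
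and points $y_j$, independent of $\te$ and $h$, such that
\[
C_0\big\|c\,\al\cdot\big(a_\te(x)-a_\te(y_j)\big)hD_x(\chi_ju)\big\|
\le\tfrac12\|hD_x(\chi_ju)\| .
\]
Apply \eqref{eqfrozen} with $v=\chi_ju$, $y=y_j$, and sum over $j$. As $b$ and
$[X,\chi_j]$ are uniformly bounded,
\[
\|hD_xu\|+|\tau|\,\|u\|\le C_1\|(X-i\tau)u\|+C_1\|u\| .
\]
For $|\tau|=T\ge C_1+1$ the last term is absorbed. The resulting estimate holds
uniformly when $(\te,b)$ is replaced by $(t\te,tb)$, $0\le t\le1$. At $t=0$ the
operator is $c\,\al\cdot hD_x-i\tau$, which is invertible. By the method of
continuity, so is $X-i\tau$.
\end{proof}

We fix $z_0=\pm iT$, with the sign of $\mathbf{(A_\Om^\pm)}$ and with $T$ large
enough for all the operators under consideration. Thus $z_0\in\Sigma_\pm$. We
write $R_X=(X-z_0)^{-1}$. The spaces $\HH_s$ are nested, so the inverses for
different values of $s$ agree.

Let $\|\cdot\|_p$ be the norm of the Schatten class $\mathfrak S_p$. We use
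H\"older's inequality $\|A_1A_2A_3A_4\|_1\le\prod\|A_j\|_4$ and the
Kato-Seiler-Simon inequality
$\|f_1(x)f_2(D_x)\|_4\le C\|f_1\|_{L^4}\|f_2\|_{L^4}$ (see
\cite[Theorems 2.8 and 4.1]{Si}).

\begin{lem}\label{lemtr}
If $(X,Y)$ is short-range, then $\|R_X^n-R_Y^n\|_1\le C^nh^{-3}$ for all
$n\ge4$.
\end{lem}

\begin{proof}
The embedding $\HH^1_s\to\HH_{s-\rho/4}$ is unitarily equivalent to
$\jx^{-\rho/4}\langle hD_x\rangle^{-1}$. Since $\rho>3$, its $\mathfrak S_4$
norm is $O(h^{-3/4})$. Now
\begin{equation}\label{eqtele}
R_X^n-R_Y^n=-\sum_{k=1}^nR_X^k\,\big[(X-Y)R_Y\big]\,R_Y^{n-k}.
\end{equation}
By Lemma \ref{lemell}, the bracket is $O(1)$ from $\HH_s$ to $\HH_{s+\rho}$, and
each of the other $n$ factors is $O(1)$ from $\HH_s$ to $\HH^1_s\subset\HH_s$.
Follow four of these $n$ factors by the above embedding. Read from right to
left, the product then starts and ends at $s=0$, and $|s|\le\rho$ throughout.
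H\"older's inequality gives the result.
\end{proof}

The next lemma is the only place where the analyticity of $V$ is used. For
Theorem \ref{thmrep} we need only the case $X_\te=H_\te$, $Y_\te=P_\te$.

\begin{lem}\label{leminv}
Let $V_1,V_2$ satisfy $\mathbf{(A_V)}$, with $V_1-V_2=O(\jx^{-\rho})$ in
$C_{\epsilon,0}$. Let $X_\te$ and $Y_\te$ be the distortions \eqref{eqHte} of
$H_0+V_1$ and $H_0+V_2$ by fields $G_1$ and $G_2$ satisfying $\mathbf{(A_G)}$.
If $V_2=0$, we also allow $G_2(x)\equiv x$. Then for $n\ge4$ the number
\[
t(\te)=\tr\big(R_{X_\te}^n-R_{Y_\te}^n\big)
\]
does not depend on $\te\in D_\epsilon$.
\end{lem}

\begin{proof}
Fix $h$. The coefficients of $X_\te$, $Y_\te$ and $\jx^\rho(X_\te-Y_\te)$ are
uniformly bounded. For each $x$ they are continuous in $\te\in D_\epsilon$ and
holomorphic in the interior. Hence the bounded factors in the proof of Lemma
\ref{lemtr} are strongly continuous on $D_\epsilon$ and holomorphic in the
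interior. After a cyclic permutation, the trace of each term of \eqref{eqtele}
takes the form $\tr\prod_{j=1}^4A_j(\te)\iota_j$, where the $A_j$ are such
families and the $\iota_j\in\mathfrak S_4$ are the fixed embeddings. Each
$A_j(\te)\iota_j$ is continuous in $\mathfrak S_4$. So $t$ is continuous on
$D_\epsilon$ and holomorphic in the interior, and it suffices to prove that
$t(\te)=t(0)$ for real $\te$.

Let $U_{1,\te}$, $U_{2,\te}$ be the two unitary distortions, and put
$\Lambda=U_{1,\te}^{-1}U_{2,\te}$ and $S=R_{Y_0}^n$. Conjugating by $U_{1,\te}$,
we find that $S-\Lambda S\Lambda^{-1}$ is of trace class and that
\[
t(\te)-t(0)=\tr(S-\Lambda S\Lambda^{-1}).
\]
Let $\chi$ be the indicator function of a large ball. Since $G_1=G_2$ near
infinity, $\Lambda(1-\chi)=1-\chi$. Being unitary, $\Lambda$ then commutes with
$\chi$. In the decomposition $\HH=\chi\HH\oplus(1-\chi)\HH$, the diagonal blocks
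of $S-\Lambda S\Lambda^{-1}$ are thus
\[
\chi S\chi-\Lambda(\chi S\chi)\Lambda^{-1}\qquad\text{and}\qquad0 .
\]
As in Lemma \ref{lemtr}, $S:\HH_0\to\HH_{-\rho}$ is of trace class, and hence so
is $\chi S\chi$. Both blocks therefore have trace zero.
\end{proof}

\section{Resonances as zeros of a determinant}\label{secdet}

We recall three properties of the Fredholm determinant
\cite[Chapter IV, \S1]{GK}. If $M-I\in\mathfrak S_1$, then
$|\det M|\le e^{\|M-I\|_1}$, and $\det M\neq0$ exactly when $M$ is invertible.
If $M(z)-I$ is holomorphic with values in $\mathfrak S_1$, then $\det M(z)$ is
holomorphic, with logarithmic derivative $\tr(M^{-1}M')$ away from its zeros.

The entire function $E(u)=(1-u)e^{u+u^2/2+u^3/3}$ satisfies $E'/E=-u^3/(1-u)$.
Its Taylor series is therefore of the form $1+\sum_{n\ge4}e_nu^n$. For $X$ of
Dirac type and $\zeta=z-z_0$, put
\[
E_X(z)=E(\zeta R_X).
\]
Since $I-\zeta R_X=(X-z)R_X$, the operator $E_X(z)$ is invertible if and only if
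$z$ is outside the spectrum $\spec(X)$. In that case
$(I-\zeta R_X)^{-1}=I+\zeta(X-z)^{-1}$, and $E_X'=E_XL_X$ with
\begin{equation}\label{eqL}
L_X(z)=-\zeta^3R_X^4(I-\zeta R_X)^{-1}
=(z-X)^{-1}+R_X+\zeta R_X^2+\zeta^2R_X^3 .
\end{equation}
For $z$ in a bounded set, the norms of $E_X(z)^{-1}$ and $L_X(z)$ are
$O(N_X(z))$, where
\[
N_X(z)=1+\|(X-z)^{-1}\| .
\]

\begin{prop}\label{propdet}
Let $(X,Y)$ be short-range. The function
\[
F(z)=F_{X,Y}(z)=\det\big(E_X(z)E_Y(z)^{-1}\big)
\]
is holomorphic in $\C\setminus\spec(Y)$ and vanishes exactly at the points of
$\spec(X)$. It has the following properties, with constants uniform for $z$ in a
bounded set.
\begin{itemize}
\item[(i)] $F(z_0)=1$ and $\log|F(z)|\le Ch^{-3}N_Y(z)$.
\item[(ii)] Outside $\spec(X)\cup\spec(Y)$ we have
$\|L_X-L_Y\|_1\le Ch^{-3}N_XN_Y$ and $F'/F=\tr(L_X-L_Y)$. In particular, near
$z_0$,
\begin{equation}\label{eqtaylor}
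\frac{F'(z)}{F(z)}=-\sum_{n\ge4}(z-z_0)^{n-1}\tr(R_X^n-R_Y^n).
\end{equation}
\item[(iii)] In the component of $\C\setminus\spec(Y)$ that contains $z_0$, each
point of $\spec(X)$ is an isolated eigenvalue. Its algebraic multiplicity is its
order as a zero of $F$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{lemtr}, the series
\[
K(z)=E_X(z)-E_Y(z)=\sum_{n\ge4}e_n\zeta^n(R_X^n-R_Y^n)
\]
is entire with values in $\mathfrak S_1$, and $\|K\|_1+\|K'\|_1\le Ch^{-3}$ on
bounded sets. Since $M:=E_XE_Y^{-1}=I+KE_Y^{-1}$, the first assertion and (i)
follow.

Next, $K'=E_X(L_X-L_Y)+KL_Y$. Hence $L_X-L_Y=E_X^{-1}(K'-KL_Y)$ is holomorphic
with values in $\mathfrak S_1$ and obeys the bound in (ii). Also
$M^{-1}M'=E_Y(L_X-L_Y)E_Y^{-1}$, which gives $F'/F=\tr(L_X-L_Y)$. Expanding the
first expression in \eqref{eqL}, we get \eqref{eqtaylor}.

In the component of $z_0$ the zeros of $F$ are isolated, because $F(z_0)=1$.
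Integrate over a small circle around one of them. By the second expression in
\eqref{eqL},
\[
\frac1{2\pi i}\oint(L_X-L_Y)\,dz=\frac1{2\pi i}\oint(z-X)^{-1}dz .
\]
So the Riesz projection on the right is of trace class, hence of finite rank.
Its rank equals its trace, which is $\frac1{2\pi i}\oint F'/F\,dz$. This proves
(iii).
\end{proof}

\begin{prop}\label{propF}
Assume $\mathbf{(A_V)}$ with $\de>3$. The function $F=F_{H_{\te_0},P_{\te_0}}$
is holomorphic in $\C\setminus\Gamma_{\te_0}$, and its zeros are the resonances,
with their multiplicities. We have $F(z_0)=1$ and $\log|F|\le Ch^{-3}$ on each
compact subset of $\C\setminus\Gamma_{\te_0}$. Finally,
\begin{equation}\label{eqsame}
F=F_{H,H_0}\quad\text{in }\Sigma_\pm .
\end{equation}
\end{prop}

\begin{proof}
Everything except \eqref{eqsame} follows from Proposition \ref{propdet} and
\eqref{eqfree}. At $\te=0$ the pair $(H_\te,P_\te)$ is $(H,H_0)$. So, by
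\eqref{eqtaylor} and Lemma \ref{leminv}, the two sides of \eqref{eqsame} have
the same logarithmic derivative near $z_0$. Both equal $1$ at $z_0$, and both
are holomorphic in the connected set $\Sigma_\pm$.
\end{proof}

\begin{rem}\label{remindep}
By \eqref{eqsame} and analytic continuation, the resonances and their
multiplicities do not depend on $G$ (for two fields, use the same $T$). There
are none in $\Sigma_\pm$, since $H$ is self-adjoint and so $F_{H,H_0}$ has no
non-real zeros.
\end{rem}

\section{Counting the resonances}\label{secbound}

The following lemma plays the role of the factorization lemma of \cite{Sj1},
\cite{Sj2}. The first half of its proof is the standard compactness argument for
subharmonic functions (see \cite[Theorem 4.1.9]{Ho}).

\begin{lem}\label{lemzeros}
Let $\UU\subset\C$ be a connected open set containing $z_0$. Let $F=F(\cdot,h)$
be holomorphic in $\UU$, with $F(z_0)=1$ and $\log|F|\le Ch^{-3}$ on each
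compact subset. Let $\Om\Subset\UU$ be open, and let $Z$ be the list of zeros of
$F$ in $\Om$, with multiplicities. Then $\#Z=O(h^{-3})$, and the holomorphic
function
\[
k(z)=\frac{F'(z)}{F(z)}-\sum_{w\in Z}\frac1{z-w},\qquad z\in\Om,
\]
is $O(h^{-3})$ on every $W\Subset\Om$.
\end{lem}

\begin{proof}
The functions $u_h=h^3\log|F|$ are subharmonic and locally uniformly bounded
above. Let $\UU'\subset\UU$ be the open set of points near which $(u_h)$ is
bounded in $L^1$. Suppose that $\overline{B(a,3r)}\subset\UU$, and that
$u_h(a_h)\ge-C$ for some points $a_h\in B(a,r)$. The sub-mean value inequality
bounds the integral of $u_h$ over $B(a_h,2r)$ from below. Together with the
upper bound, this bounds the integral of $|u_h|$ over that disc, which contains
$B(a,r)$. Thus $a\in\UU'$.

This applies to $a=z_0$. It also applies to every $a\in\UU\cap\overline{\UU'}$,
since $B(a,r)$ then contains a disc on which $(u_h)$ is bounded in $L^1$. By
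connectedness, $(u_h)$ is bounded in $L^1_{\rm loc}(\UU)$.

Test the identity $\Delta u_h=2\pi h^3\sum_{F(w)=0}\de_w$ against a non-negative
function in $C_0^\infty(\UU)$ that equals $1$ on $\Om$. This gives
$\#Z=O(h^{-3})$. Consequently
\[
v(z)=\log|F(z)|-\sum_{w\in Z}\log|z-w|
\]
is $O(h^{-3})$ in $L^1(\Om)$. It is harmonic in $\Om$, and $k=2\p_zv$. The
interior gradient estimate for harmonic functions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbound}]
If $\de>3$, combine Proposition \ref{propF} with Lemma \ref{lemzeros} for
$\UU=\C\setminus\Gamma_{\te_0}$. The rest of this proof is not needed for
Theorem \ref{thmrep}.

For any $\de>0$, we move the tail of $V$ into the comparison operator:
\begin{equation}\label{eqY}
Y=P_{\te_0}+\mathbf 1_{\{|x|>R\}}\,V\circ\phi_{\te_0}.
\end{equation}
The last term is bounded independently of $R$, so $z_0$ can be fixed before $R$.
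Choose a connected open set $\UU\Subset\C\setminus\Gamma_{\te_0}$ containing
$z_0$ and $\overline\Om$. For $R$ large, \eqref{eqfree} and a Neumann series
show that $\UU\cap\spec(Y)=\emptyset$ and $N_Y=O(1)$ in $\UU$. The pair
$(H_{\te_0},Y)$ is short-range, since the coefficients of the difference have
compact support. Proposition \ref{propdet} and Lemma \ref{lemzeros}, applied to
$F_{H_{\te_0},Y}$, give the theorem.
\end{proof}

Here too the resonances do not depend on $G$. Indeed, by \eqref{eqtaylor} and
Lemma \ref{leminv} with $V_1=V_2$, two fields give the same function
$F_{H_{\te_0},Y}$.

\section{The representation formula}\label{secrep}

It remains to relate the SSF to the determinant of the self-adjoint pair. Every
$f\in C_0^\infty(\R)$ has an extension $\tilde f\in C_0^\infty(\C)$ such that
$\bar\p\tilde f=O(|\im z|^N)$ for all $N$. For a self-adjoint operator $X$, the
Helffer-Sj\"ostrand formula \cite[Theorem 8.1]{DS} states that
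\begin{equation}\label{eqHS}
f(X)=-\frac1\pi\int_\C\bar\p\tilde f(z)\,(z-X)^{-1}\,dA(z),
\end{equation}
where $dA$ is the area measure.

\begin{lem}\label{lemjump}
Let $(X,Y)$ be a short-range pair of self-adjoint operators, and let
$\si=F_{X,Y}'/F_{X,Y}$ on $\C\setminus\R$. There is a polynomial $q$ of degree
at most $2$, with coefficients $O(h^{-3})$, such that for all
$f\in C_0^\infty(\R)$ the operator $f(X)-f(Y)$ is of trace class and
\[
\tr\big(f(X)-f(Y)\big)=\mp\frac1\pi\lim_{\ep\downarrow0}
\int f(\la)\,\im(\si-q)(\la\pm i\ep)\,d\la .
\]
\end{lem}

\begin{proof}
By Proposition \ref{propdet}(ii), $\si$ is the trace of $L:=L_X-L_Y$, and
$\|L(z)\|_1\le Ch^{-3}|\im z|^{-2}$ on bounded sets. By \eqref{eqL}, the
resolvents at $z$ cancel in $L(z)-L(\bar z)^*$, which is thus a polynomial in
$z$ of degree at most $2$. Its values at three fixed non-real points are
$O(h^{-3})$ in $\mathfrak S_1$, and therefore so are its coefficients. Let $q$
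be half of its trace. Then
\[
\si_0(z):=\si(z)-q(z)=\tfrac12\big(\si(z)+\overline{\si(\bar z)}\big)
\quad\text{satisfies}\quad\si_0(\bar z)=\overline{\si_0(z)} .
\]

The integral of $\bar\p\tilde f$ against a polynomial in $z$ vanishes. So we may
replace $(z-X)^{-1}$ by $L_X(z)$ in \eqref{eqHS}, and likewise for $Y$. It
follows that $f(X)-f(Y)$ is of trace class, with trace
\[
-\frac1\pi\int_\C\bar\p\tilde f(z)\,\si_0(z)\,dA(z)
=\lim_{\ep\downarrow0}\frac i{2\pi}\int f(\la)
\big(\si_0(\la+i\ep)-\si_0(\la-i\ep)\big)\,d\la .
\]
For this equality, replace $\si_0(z)$ by $\si_0(z\pm i\ep)$ in the half-plane
$\pm\im z>0$, use dominated convergence, and apply Green's formula in each
half-plane. The difference in the last integral equals
$\pm2i\im\si_0(\la\pm i\ep)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrep}]
Let $\si$ and $q$ be given by Lemma \ref{lemjump} for the pair $(H,H_0)$. By
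Proposition \ref{propF} and Lemma \ref{lemzeros},
\begin{equation}\label{eqsigma}
\si(z)=k(z)+\sum_{w\in\Res(H)\cap\Om}\frac1{z-w},
\qquad z\in\Om,\quad\pm\im z>0,
\end{equation}
where $k$ is holomorphic in $\Om$ and is $O(h^{-3})$ on every $W\Subset\Om$. By
Remark \ref{remindep}, each $w$ in the sum satisfies $\mp\im w=|\im w|$. Hence
\[
\mp\frac1\pi\im\frac1{\la\pm i\ep-w}
=\frac1\pi\,\frac{\ep+|\im w|}{(\la-\re w)^2+(\ep+|\im w|)^2}.
\]
As $\ep\downarrow0$, this tends to $|\im w|/(\pi|\la-w|^2)$ if $w\notin\R$, and
to $\de_w$ if $w\in\R$. Put
\[
g=\mp\tfrac12(k-q).
\]
Then \eqref{eqg} holds, and $\im r=2\im g=\mp\im(k-q)$ on $I$. Lemma
\ref{lemjump} now gives \eqref{eqrep}.
\end{proof}

The same argument proves the extension given in \cite{Kh}. Denote by $\mu_H$ the
measure on $I$ defined by the two sums in \eqref{eqrep}.

\begin{thm}\label{thmpair}
Let $V_1,V_2$ satisfy $\mathbf{(A_V)}$ with $\de>0$, and suppose that
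$V_1-V_2=O(\jx^{-\rho})$ in $C_{\epsilon,0}$, with $\rho>3$. Put $H_j=H_0+V_j$
and $\langle\xi',f\rangle=\tr(f(H_1)-f(H_2))$. Under $\mathbf{(A_\Om^\pm)}$,
there is a function $g$, holomorphic in $\Om$ and satisfying \eqref{eqg}, such
that, with $r$ and $I$ as in Theorem \ref{thmrep},
\[
\xi'=\frac1\pi\im r+\mu_{H_1}-\mu_{H_2}\quad\text{on }I.
\]
\end{thm}

\begin{proof}
Choose $\UU$ as in the proof of Theorem \ref{thmbound}, large enough to contain
the segments from $z_0$ to the points of $\overline\Om\cap\{\pm\im z\ge0\}$.
This is possible because their union is compact and avoids $\Gamma_{\te_0}$.
Define $Y$ by \eqref{eqY} with $V=V_1$. Both pairs $(H_{j,\te_0},Y)$ are
short-range, and Lemma \ref{lemzeros} applies to their determinants $F_j$.

By \eqref{eqtaylor} and Lemma \ref{leminv}, we have $F_1=F_2\,F_{H_1,H_2}$ near
$z_0$. Continuation along the segments extends this identity to
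$\Om\cap\Sigma_\pm$. In particular $F_1$ and $F_2$ have the same zeros there, if
any, and these cancel from all the formulae. Thus \eqref{eqsigma} holds for the
pair $(H_1,H_2)$, with the difference of the sums over $\Res(H_1)\cap\Om$ and
$\Res(H_2)\cap\Om$ on the right. We conclude as for Theorem \ref{thmrep}.
\end{proof}

\end{document}
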